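\documentclass{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\wP}{\mathbb{P}^1_{a,1}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\git}{\mathord{/\mkern-6mu/}}
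\newcommand{\td}{{\tilde\delta}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\mov}{\mathrm{mov}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[A short proof of abelianization and quantum Lefschetz]{A short proof of abelianization and quantum Lefschetz for orbifold quasimap $I$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Webb computes the small quasimap $I$-function of a complete intersection $Y\git G$ in an orbifold GIT quotient $X\git G$ from localization residues for the abelian quotient $X\git T$. We give a short proof. The fixed loci are found with a graded form of Hensel's lemma, and their residues are compared by one identity in $K$-theory. No compatibility of obstruction theories has to be checked, and no hypothesis on centralizers is needed.
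\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The small $I$-function of an orbifold GIT quotient is a series of localization residues on spaces of quasimaps from a weighted projective line \cite{CCK}. By \cite{Zhou} it carries information about the genus-zero Gromov--Witten theory of the quotient, so one wants to compute it. This was done for toric orbifolds in \cite{CCK, CCIT}. Webb \cite{Webb} then reduced the case of an arbitrary complete intersection in a nonabelian quotient, convex or not, to that of the ambient abelian quotient.

Our purpose is to give a shorter proof of Webb's theorem, in Chow groups and in every twisted sector. We take the statement and the definitions from \cite{Webb}, but we use no lemma from that paper or from its predecessor \cite{Webb18}. Section \ref{sec:method} compares the two proofs.

\subsection{Setup and main theorems}\label{sec:setup}

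Fix a connected complex reductive group $G$, a character $\theta$, and a maximal torus $T$ with Weyl group $W$ and roots $\rho_1,\dots,\rho_m$. Suppose that $G$ acts on a possibly reducible affine l.c.i.\ variety $X$. Let $s\colon X\to E$ be an equivariant map to a representation with $T$-weights $\epsilon_1,\dots,\epsilon_r$, and put $Y=s^{-1}(0)$. Our hypotheses are the following.
\begin{enumerate}
\item For both $G$ and $T$, every $\theta$-semistable point of $X$ is stable, and the stable loci $X^s(G)\subset X^s(T)$ are smooth and nonempty.
\item The section $s$ is regular, and $Y\cap X^s(G)$ is smooth.
\end{enumerate}
Since semi-invariants lift from $Y$ to $X$, the $G$-stable and $G$-semistable loci of $Y$ both equal $Y\cap X^s(G)$. For $Z=X$ or $Y$ we abbreviate $Z^s=Z^s(G)$, and we write
\[
Z\git G=[Z^s/G],\qquad Z\git_G T=[Z^s/T],\qquad X\git T=[X^s(T)/T].
\]
On cyclotomic inertia stacks there are a flat map and an open embedding
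\[
\varphi\colon I_\mu(Z\git_G T)\to I_\mu(Z\git G),\qquad j\colon I_\mu(X\git_G T)\to I_\mu(X\git T).
\]
For $\beta\in\Hom(\Pic^G(Z),\QQ)$, the coefficient of $q^\beta$ in the $I$-function is
\[
I^{Z\git G}_\beta(z)=\iota_*(ev_\star)_*\Res^{Z\git G}_\beta\ \in\ A_*(I_\mu(Z\git G))[z,z^{-1}].
\]
Here $\Res_\beta^{Z\git G}$ is a class on a stack $F_\beta(Z\git G)$ of fixed quasimaps, $ev_\star$ is an evaluation map, and $\iota$ is inversion on the inertia stack. Replacing $\iota_*(ev_\star)_*$ by a variant $(\widetilde{ev}_\star)_*$ gives the coefficient $\overline I^{Z\git G}_\beta$ on the rigidified inertia stack. Section \ref{sec:ifunc} recalls these definitions.

A character $\xi\in\chi(T)$ defines a line bundle $\sL_\xi$ on any quotient by $T$. For a homomorphism $\alpha\colon\chi(T)\to\QQ$ put
\[
C^\circ(\alpha,\xi)=\frac{\prod_{\alpha(\xi)<k<0}\,(c_1(\sL_\xi)+kz)}{\prod_{0<k\le\alpha(\xi)}\,(c_1(\sL_\xi)+kz)},\qquad
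C(\alpha,\xi)=\begin{cases}c_1(\sL_\xi)\,C^\circ(\alpha,\xi)&\text{if }\alpha(\xi)\in\ZZ_{<0},\\ C^\circ(\alpha,\xi)&\text{otherwise,}\end{cases}
\]
where $k$ runs through $\alpha(\xi)+\ZZ$. On our Deligne--Mumford stacks Chern classes are nilpotent, so $C^\circ(\alpha,\xi)$ is invertible. We use the same notation for elements of $\Hom(\Pic^T(X),\QQ)$, by restricting them to $\chi(T)$.

\subsubsection{Abelianization} The first formula does not involve $E$.

\begin{theorem}[{\cite[Thm~1.1.4]{Webb}}]\label{thm:abel}
For every $\beta\in\Hom(\Pic^G(X),\QQ)$,
\[
\varphi^*I^{X\git G}_\beta(z)=\sum_{\tilde\beta\mapsto\beta}\Big(\prod_{i=1}^mC(\tilde\beta,\rho_i)^{-1}\Big)\,j^*I^{X\git T}_{\tilde\beta}(z),
\]
with $\tilde\beta$ ranging over the lifts of $\beta$ to $\Hom(\Pic^T(X),\QQ)$. The same is true of the rigidified coefficients. In both cases $\varphi^*$ is injective.
\end{theorem}

\subsubsection{Quantum Lefschetz}
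Let $\td\in\Hom(\Pic^T(X),\QQ)$. Define
\[
F^0_\td(Y\git T)\ \subset\ F^0_\td(X\git T)\ \overset{j_F}{\subset}\ F_\td(X\git T)
\]
to be the preimages under $ev_\star$ of $I_\mu(Y\git_G T)\subset I_\mu(X\git_G T)\subset I_\mu(X\git T)$. We show in Section \ref{sec:prep} that $F^0_\td(Y\git T)$ is cut out of $F^0_\td(X\git T)$ by the section of $\bigoplus_{\td(\epsilon_j)\in\ZZ_{\ge0}}\sL_{\epsilon_j}$ induced by $s$. The zero section of this bundle therefore gives a refined Gysin map
\[
0^!_\td\colon A_*(F^0_\td(X\git T))\to A_*(F^0_\td(Y\git T)).
\]

\begin{theorem}[{\cite[Thm~1.1.7]{Webb}}]\label{thm:ql}
For every $\delta\in\Hom(\Pic^G(X),\QQ)$,
\begin{equation}\label{eq:ql}
\sum_{\beta\mapsto\delta}\varphi^*I^{Y\git G}_\beta(z)=\sum_{\td\mapsto\delta}\Big(\prod_{i=1}^mC(\td,\rho_i)^{-1}\Big)\Big(\prod_{j=1}^rC^\circ(\td,\epsilon_j)^{-1}\Big)\,\iota_*(ev_\star)_*\,0^!_\td\,j_F^*\Res^{X\git T}_\td,
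\end{equation}
with $\beta$ and $\td$ ranging over the lifts of $\delta$ to $\Hom(\Pic^G(Y),\QQ)$ and $\Hom(\Pic^T(X),\QQ)$. The formula remains true with $\overline I_\beta^{Y\git G}$ on the left and $(\widetilde{ev}_\star)_*$ in place of $\iota_*(ev_\star)_*$ on the right.
\end{theorem}

\begin{remark}\label{rmk:denominators}
Both right-hand sides have nilpotent classes $c_1(\sL_\rho)$ in their denominators. We read them as in \cite[Rmk~2.2.4]{Webb}. Choose positive roots, and let $\Delta$ be the class on $I_\mu(Y\git_GT)$ that equals $\prod_{\rho>0,\ \rho(g)=1}c_1(\sL_\rho)$ on the sector of $g\in T$. The noninvertible factor in the denominator of the $\td$-term is
\[
D_\td=\prod_{\td(\rho_i)\in\ZZ_{<0}}c_1(\sL_{\rho_i}).
\]
On the sector carrying that term, $\rho(g)=1$ is equivalent to $\td(\rho)\in\ZZ$, so $D_\td$ divides $\Delta$ as a polynomial in the roots. Thus $\Delta$ times each term is well defined. The right-hand side means the $W$-invariant class whose product with $\Delta$ is the sum of these products. There is at most one such class, by Lemma \ref{lem:unique}.
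\end{remark}

\begin{remark}
In \cite{Webb} it is also assumed that each element of $G$ fixing a stable point is semisimple with connected centralizer. Semisimplicity is automatic, as such an element has finite order. Connectedness will not be used.
\end{remark}

\begin{remark}
Theorem \ref{thm:abel} goes back to \cite{BCK} for Grassmannians and to \cite{Webb18} for free actions; see \cite{GW} for an analogue in terms of gauged maps. For complete intersections in toric stacks, the right-hand side of \eqref{eq:ql} appears in \cite{Wang}.
\end{remark}

\subsection{Method and attributions}\label{sec:method}
The outline is Webb's: present the fixed loci as quotients by parabolic subgroups, compare residues after restricting to $T$, and push forward by a sum over $W$. The savings are in the first two steps.

In \cite[Sec~4]{Webb}, the fixed loci are reached by studying $ev_\star$ in the abelian case, computing a universal family, constructing proper monomorphisms, and proving their joint surjectivity from the classification of $G$-bundles on $\wP$. Much of this is done by modifying proofs in \cite{Webb18}. We instead write down the fixed quasimaps, $(u,v)\mapsto u^\alpha x$, and show directly that every fixed family is locally of this form. The model for this is Halpern-Leistner's description of maps from $[\AA^1/\CC^*]$ to a quotient stack \cite[Sec~1]{HL}. The local statement we need, Lemma \ref{lem:hensel}, is known in that context (see also \cite{Wedhorn}), and we include its proof.

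Virtual classes are compared in \cite{Webb} through two morphisms of distinguished triangles of obstruction theories, followed by a long identification of a virtual pullback with $0^!_\td$ \cite[Lem~5.2.2]{Webb}. We use none of this. The starting point is Siebert's observation that a virtual class depends on the obstruction theory only through its class in $K$-theory \cite[Sec~4]{Siebert}. Combined with Jouanolou's trick \cite{Jouanolou}, it gives the conclusion of the functoriality theorem of \cite{KKP}, for our zero loci, without the compatibility hypothesis. What we need is proved in Appendix \ref{sec:appendix}. The passages from $T$ to $G$ and from $X$ to $Y$ then follow together from the identity \eqref{eq:K}.

The last step uses the pushforward formula for flag bundles (cf.\ \cite{Brion96} and \cite[Lem~5.3.1]{Webb18}). We prove it with denominators cleared, in a form that allows disconnected groups.

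\subsection{Conventions and notation}
Schemes are of finite type over $\CC$. Chow groups have rational coefficients, and those of quotient stacks are identified with the equivariant groups of \cite{EG}. Ranks and dimensions may vary among connected components. A representation also denotes the associated vector bundle, and $\fg$ and $\ft$ are the Lie algebras of $G$ and $T$.

Let $\Lambda$ be the cocharacter lattice of $T$, so that $\Lambda_\QQ=\Hom(\chi(T),\QQ)$. The value of $\nu\in\Lambda$ at $t$ is written $t^\nu$. Recall that two elements, or two cocharacters, of $T$ are conjugate under $G$ only if they are conjugate under $W$. We also use the rigidity of groups of multiplicative type \cite[Exp~XI, \S5]{SGA3}:
\begin{itemize}
\item[(R)] Over a scheme $S$, a family of homomorphisms from $\CC^*$ or $\bmu_a$ to $G$ is, \'etale locally on $S$, conjugate to a constant homomorphism with values in $T$.
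\end{itemize}

\section{Abelianization and inertia stacks}\label{sec:inertia}

\subsection{Sectors and attracting loci}\label{sec:attract}
For $g\in T$, let $H_g\subset G$ be its centralizer and $Z^{s,g}\subset Z^s$ its fixed locus. By (R),
\[
I_\mu(Z\git G)=\bigsqcup_{g\in T/W}[Z^{s,g}/H_g],\qquad I_\mu(Z\git_GT)=\bigsqcup_{g\in T}[Z^{s,g}/T].
\]
The summands are the \emph{sectors}. Finitely many are nonempty, because the inertia stacks are of finite type.

For $\alpha\in\Lambda_\QQ$, let $a=a(\alpha)$ be the least positive integer with $a\alpha\in\Lambda$, and put $g_\alpha=(e^{2\pi i/a})^{a\alpha}\in T$. A function $f$ on a $T$-scheme has \emph{weight} $\xi$ if $f(tx)=\xi(t)f(x)$.

\begin{definition}
For an affine $T$-scheme $Z$, let $Z_\alpha\subset Z$ be the closed subscheme cut out by all functions of weight $\xi$ with $\alpha(\xi)\notin\ZZ_{\ge0}$. For $Z=X$ or $Y$, put $Z^s_\alpha=Z_\alpha\cap Z^s$.
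\end{definition}

If $f$ has weight $\xi$, then $f(w^{a\alpha}x)=w^{a\alpha(\xi)}f(x)$. Hence for $x\in Z(S)$,
\begin{equation}\label{eq:attract}
x\in Z_\alpha(S)\iff\text{there is }\sigma\colon\AA^1\times S\to Z\text{ with }\sigma(w^a)=w^{a\alpha}x\text{ on }\CC^*\times S.
\end{equation}
The morphism $\sigma$ is unique, and we write $\sigma(u)=u^\alpha x$. Note that $g_\alpha$ fixes $Z_\alpha$ pointwise.

The construction $Z\mapsto Z_\alpha$ is a functor, and by \eqref{eq:attract} it preserves fiber products. For a representation $E$, the subspace $E_\alpha$ is the sum of the weight spaces with $\alpha(\epsilon)\in\ZZ_{\ge0}$. It follows that
\begin{equation}\label{eq:zero}
s\text{ maps }X_\alpha\text{ to }E_\alpha,\text{ with zero scheme }Y_\alpha=Y\cap X_\alpha.
\end{equation}
Letting $T$ act on $G$ by conjugation, we also obtain a subgroup $G_\alpha\subset G$ that preserves $X_\alpha$ and $Y_\alpha$.

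\begin{lemma}\label{lem:parabolic}
Let $H=H_{g_\alpha}$. Then $G_\alpha$ is a parabolic subgroup of the identity component $H^\circ$, with Lie algebra $\fg_\alpha$. The $T$-fixed points of $H/G_\alpha$ are the cosets $nG_\alpha$ with $n\in N_H(T)$. They correspond bijectively, by $\alpha'=n\alpha$, to the $\alpha'\in W\alpha$ with $g_{\alpha'}=g_\alpha$. The tangent weights at $\alpha'$ are the roots $\rho$ with $\alpha'(\rho)\in\ZZ_{<0}$.
\end{lemma}

\begin{proof}
By \eqref{eq:attract}, $G_\alpha$ consists of the $h\in H$ for which $\lim_{w\to0}w^{a\alpha}hw^{-a\alpha}$ exists. The limit lies in the centralizer of the cocharacter $a\alpha$, a connected subgroup of $H$, so $h\in H^\circ$. Thus $G_\alpha$ is the parabolic subgroup of $H^\circ$ attached to $a\alpha$. The roots of $H^\circ$ are those with $\alpha(\rho)\in\ZZ$, which gives the Lie algebra and the tangent weights.

If $T$ fixes $hG_\alpha$, then $h^{-1}Th$ and $T$ are maximal tori of $G_\alpha$. They are conjugate there, so $h\in N_H(T)G_\alpha$. Finally, an element $n\in N_G(T)$ lies in $H$ exactly when $g_{n\alpha}=g_\alpha$. It lies in $G_\alpha$ exactly when $n\alpha=\alpha$, because $w^{a\alpha}nw^{-a\alpha}=w^{a(\alpha-n\alpha)}n$.
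\end{proof}

\subsection{Weyl action and pushforward}
The inclusion $Y^s_\alpha\subset Y^{s,g_\alpha}$ induces a proper map and a closed embedding
\[
[Y^s_\alpha/G_\alpha]\to I_\mu(Y\git G),\qquad [Y^s_\alpha/T]\to I_\mu(Y\git_GT),
\]
each landing in the sector of $g_\alpha$. We call both $ev_\star$, anticipating Proposition \ref{prop:fixed}. An element $n\in N_G(T)$ identifies $[Y^s_\alpha/G_\alpha]$ with $[Y^s_{n\alpha}/G_{n\alpha}]$. So for every $\alpha'\in W\alpha$ there is a smooth projection
\[
\psi_{\alpha'}\colon[Y^s_{\alpha'}/T]\to[Y^s_{\alpha'}/G_{\alpha'}]\simeq[Y^s_\alpha/G_\alpha].
\]

\begin{lemma}\label{lem:push}
Let $\Delta$ and $D_{\alpha'}$ be as in Remark \ref{rmk:denominators}. For $\gamma\in A_*([Y^s_\alpha/G_\alpha])$,
\[
\Delta\cdot\varphi^*(ev_\star)_*\gamma=\sum_{\alpha'\in W\alpha}\frac{\Delta}{D_{\alpha'}}\cdot(ev_\star)_*\psi_{\alpha'}^*\gamma.
\]
\end{lemma}

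\begin{proof}
We check this on the sector of $g\in T$. Both sides vanish unless $g\in Wg_\alpha$, so after conjugating $\alpha$ we may assume $g=g_\alpha$. Put $H=H_g$, $Q=H/G_\alpha$ and $M=Y^{s,g}$. For a smooth projective $T$-scheme with finitely many fixed points, restriction to those points is injective on equivariant Chow rings \cite[Sec~3.2]{Brion97}. By Lemma \ref{lem:parabolic} and the self-intersection formula, we therefore have
\begin{equation}\label{eq:flag}
\Delta=\sum_{\alpha'\in Q^T}\frac{\Delta}{D_{\alpha'}}\,[\alpha']\qquad\text{in }A^*_T(Q).
\end{equation}
Push $\gamma$ forward to $[M/G_\alpha]=[(Q\times M)/H]$, and let $\tilde\gamma\in A^T_*(Q\times M)$ be the flat pullback of the result. By flat base change, projecting $\tilde\gamma$ to $M$ gives $\varphi^*(ev_\star)_*\gamma$. For $\alpha'=n\alpha$, the composite $[(\{\alpha'\}\times M)/T]\to[M/G_\alpha]$ is the smooth map induced by $n^{-1}$. Hence the Gysin restriction of $\tilde\gamma$ to $\{\alpha'\}\times M$ is $(ev_\star)_*\psi_{\alpha'}^*\gamma$. Now cap \eqref{eq:flag} with $\tilde\gamma$ and project to $M$.
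\end{proof}

\begin{lemma}\label{lem:unique}
The map $\varphi^*$ is injective with $W$-invariant image, and multiplication by $\Delta$ is injective on $A_*(I_\mu(Y\git_GT))^W$.
\end{lemma}

\begin{proof}
The image is invariant because $\varphi$ is. Let $M=Y^{s,g}$ and $H=H_g$, and let $W^\circ\subset W$ be the Weyl group of $H^\circ$. Pullback along the finite \'etale cover $[M/H^\circ]\to[M/H]$ is injective, and pullback identifies $A_*^{H^\circ}(M)$ with $A^T_*(M)^{W^\circ}$ \cite[Prop~6]{EG}. So $\varphi^*$ is injective.

Choose a Borel subgroup $B\supset T$ of $H^\circ$, so that $A^B_*(M)=A^T_*(M)$, and let $f\colon[M/B]\to[M/H^\circ]$ be the projection. On this sector an invariant class has the form $f^*\gamma$. The relative tangent bundle of $f$ has top Chern class $\pm\Delta$, and the fibers have Euler characteristic $|W^\circ|$. Hence $f_*(\Delta\cdot f^*\gamma)=\pm|W^\circ|\gamma$.
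\end{proof}

\section{The quasimap $I$-function}\label{sec:ifunc}
This section recalls definitions from \cite[Sec~4.2]{CCK} and \cite[Sec~3]{Webb}. Here and in Section \ref{sec:fixed}, the pair $(Z,G)$ may be $(Y,G)$, $(X,G)$ or $(X,T)$, and $Z^s$ is the stable locus for that pair.

\subsection{Quasimaps}
Let $\wP$ be the quotient of $\CC^2\setminus\{0\}$ by the action $t\cdot(u,v)=(t^au,tv)$, and let $\star=[1:0]\simeq B\bmu_a$. For us, a \emph{quasimap} over $S$ is a representable morphism $q\colon\wP\times S\to[Z/G]$ that sends $\star\times S$ into $Z\git G$. Restriction to $\star$ defines the map $ev_\star$ to $I_\mu(Z\git G)$. The \emph{class} of $q$ is the homomorphism $\Pic^G(Z)\to\QQ$ given by $\sL\mapsto\deg q^*\sL$. It is locally constant on $S$.

We use the \'etale charts $U=\AA^1$, $u\mapsto[u:1]$, and $V=\AA^1$, $v\mapsto[1:v]$. Their fiber product is $\CC^*$, with a coordinate $w$ such that $u=w^a$ and $v=w^{-1}$. Trivializing the $G$-bundle of $q$ on both charts, when this is possible, gives maps $\sigma_U,\sigma_V\colon\AA^1\times S\to Z$ and $\tau\colon\CC^*\times S\to G$ with
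\begin{equation}\label{eq:glue}
\sigma_U(w^a)=\tau(w)\,\sigma_V(w^{-1}).
\end{equation}
An isomorphism from $(\sigma_U,\sigma_V,\tau)$ to $(\sigma'_U,\sigma'_V,\tau')$ is a pair $\phi_U,\phi_V\colon\AA^1\times S\to G$ with
\begin{equation}\label{eq:iso}
\sigma'_U=\phi_U\sigma_U,\qquad\sigma'_V=\phi_V\sigma_V,\qquad\phi_U(w^a)\,\tau(w)=\tau'(w)\,\phi_V(w^{-1}).
\end{equation}
Indeed, these equations imply that $\phi_V$ respects the $\bmu_a$-descent data where $v\ne0$, and hence everywhere by schematic density. In particular, the triple determines $q$.

\subsection{$I$-function}
Let $\lambda\in\CC^*$ act on $\wP$ by $[u:v]\mapsto[\lambda u:v]$. A quasimap over $S$ is \emph{fixed} if it descends to the quotient of $\wP\times S$ by the $d$th power of this action, for some $d\ge1$. The fixed quasimaps form a closed substack of the stack of quasimaps. Let $F(Z\git G)$ be the disjoint union of these substacks over all $a\geq 1$, and let $F_\beta(Z\git G)$ be the part of class $\beta$. Since $a$ is the order of an element with nonempty sector, finitely many values of $a$ occur. So $F_\beta(Z\git G)$ is a Deligne--Mumford stack of finite type by \cite[Prop~4.5]{CCK}.

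\begin{remark}
The notation of \cite{Webb} treats $a$ as determined by $\beta$. This is so for a torus, but in general the union over $a$ is needed. For example, let $GL_2$ act on $\mathrm{Sym}^3\CC^2$ with $\theta=\det$. In Proposition \ref{prop:fixed}, $\alpha=(1,0)$ and $\alpha=(\frac23,\frac13)$ give nonempty loci of the same class.
\end{remark}

Let $\pi$ and $q$ be the universal curve and the universal map over $F=F(Z\git G)$, and let $\TT_{[Z/G]}$ be the tangent complex. The perfect complex
\[
\TT^\vir_{Z\git G}=R\pi_*q^*\TT_{[Z/G]}
\]
splits according to the weights $k\in\QQ$ of $\lambda$. Write $\TT^\fix_{Z\git G}$ for the part of weight zero and $\TT^\mov_{Z\git G}$ for the rest. The virtual class $[F]^\vir$ is defined by a perfect obstruction theory $(\TT^\fix_{Z\git G})^\vee\to\LL_F$ \cite{BF, GP, CKL}. We will never need to know which morphism this is. The localization residue is
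\[
\Res^{Z\git G}=e(\TT^\mov_{Z\git G})^{-1}\cap[F]^\vir,
\]
and $\Res_\beta^{Z\git G}\in A_*(F_\beta)[z,z^{-1}]$ is its restriction to $F_\beta$. The equivariant Euler class $e$ is multiplicative on $K$-theory, and it takes a line bundle $\sL$ of weight $k$ to $c_1(\sL)+kz$.

Finally, $(\widetilde{ev}_\star)_*=\mathbf a\,\varpi_*\iota_*(ev_\star)_*$, where $\varpi$ is the rigidification map and $\mathbf a$ multiplies the sector of $g$ by the order of $g$. Over a sector of order $a$ the map $\varpi$ is a $\bmu_a$-gerbe, so $\mathbf a\varpi_*$ is inverse to $\varpi^*$. On such a rigidified sector, $c_1(\sL_\xi)$ means $\frac1ac_1(\sL_{a\xi})$.

\section{Abelianization for fixed loci}\label{sec:fixed}

Let $\alpha\in\Lambda_\QQ$, $a=a(\alpha)$ and $x\in Z^s_\alpha(S)$. The map $(u,v)\mapsto u^\alpha x$ is equivariant for the homomorphism $t\mapsto t^{a\alpha}$, so it defines
\[
q_{\alpha,x}\colon\wP\times S\to[Z/T]\to[Z/G],\qquad\text{with}\quad\sigma_U(u)=u^\alpha x,\quad\sigma_V(v)=x,\quad\tau(w)=w^{a\alpha}.
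\]
Its restriction to $\star$ is $(x,g_\alpha)$. It is representable because $g_\alpha$ has order exactly $a$. It is fixed because
\begin{equation}\label{eq:equivariant}
(\lambda u)^\alpha x=\mu^{a\alpha}\cdot u^\alpha x\qquad\text{when }\lambda=\mu^a.
\end{equation}
This section shows that there are no other fixed quasimaps.

\begin{proposition}\label{prop:fixed}
The families $q_{\alpha,x}$ define an isomorphism
\[
\bigsqcup_{\alpha\in\Lambda_\QQ/W}[Z^s_\alpha/G_\alpha]\ \xrightarrow{\ \sim\ }\ F(Z\git G),
\]
under which $ev_\star$ is induced by the inclusions $Z^s_\alpha\subset Z^{s,g_\alpha}$ and $G_\alpha\subset H_{g_\alpha}$.
\end{proposition}

\subsection{Preliminaries}

\begin{lemma}\label{lem:rigid}
Let $x,x'\in Z^s(S)$, and let $B$ be $\AA^1$ or $\CC^*$. Any $h\colon B\times S\to G$ with $hx=x'$ is constant along $B$.
\end{lemma}

\begin{proof}
Stable points have finite stabilizers and we are in characteristic zero, so the transporter from $x$ to $x'$ is unramified and separated over $S$. The locus where $h(b)=h(1)$ is therefore an open and closed subscheme of $B\times S$. It contains $\{1\}\times S$, and $B$ is connected.
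\end{proof}

\begin{lemma}\label{lem:hensel}
Let $\CC^*$ act on $\AA^1$ with nonzero weight, and consider a morphism $[\AA^1/\CC^*]\times S\to[Z/G]$. \'Etale locally on $S$, its $G$-bundle has a trivialization on $\AA^1\times S$ for which the resulting map $\sigma\colon\AA^1\times S\to Z$ satisfies $\sigma(t\cdot y)=t^\nu\sigma(y)$ for some $\nu\in\Lambda$.
\end{lemma}

\begin{proof}
We are given a $\CC^*$-equivariant $G$-bundle $\sP\to\AA^1\times S$ and a map $\sP\to Z$ that is $G$-equivariant and $\CC^*$-invariant. After localizing, $S=\Spec A$ and $\sP$ has a section $p_1$ over $\{0\}\times S$. The group $\CC^*$ acts on $p_1$ through a family of homomorphisms to $G$, so by (R) we may assume $t\cdot p_1=t^{-\nu}p_1$ with $\nu\in\Lambda$. Then $p_1$ is fixed by the new action $t*p=t^\nu(t\cdot p)$. It suffices to extend $p_1$ to a section over $\AA^1\times S$ that is equivariant for this action.

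Write $\sP=\Spec R$. The new action makes $R$ a smooth graded $A[y]$-algebra, and $p_1\colon R\to A[y]/(y)$ is a graded homomorphism. Suppose we have a graded $A[y]$-algebra map $p_n\colon R\to A[y]/(y^n)$. By smoothness it lifts to an $A[y]$-algebra map $p'\colon R\to A[y]/(y^{n+1})$. Write $p'=p_{n+1}+\eta$, where $p_{n+1}$ is the degree-preserving component. Then $\eta$ takes values in the square-zero ideal $(y^n)$. So for homogeneous $b,b'\in R$,
\[
p'(bb')=p_{n+1}(b)p_{n+1}(b')+p_{n+1}(b)\eta(b')+\eta(b)p_{n+1}(b').
\]
The last two terms have no component in degree $\deg b+\deg b'$. Hence $p_{n+1}$ is a graded algebra map lifting $p_n$. The limit $R\to A[[y]]$ takes each homogeneous element to a monomial, because $\deg y\ne0$. It thus lands in $A[y]$ and is the required section.
\end{proof}

\subsection{Proof of Proposition \ref{prop:fixed}}
We first determine the isomorphisms $q_{\alpha,x}\to q_{\alpha',x'}$, where $a(\alpha)=a(\alpha')=a$. By Lemma \ref{lem:rigid}, the map $\phi_V$ in \eqref{eq:iso} is a constant $h\in G(S)$ with $hx=x'$. The third equation of \eqref{eq:iso} then reads
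\[
\phi_U(w^a)=w^{a\alpha'}hw^{-a\alpha},
\]
and the first follows from it by schematic density. This formula implies $\phi_U(t^au)=t^{a\alpha'}\phi_U(u)t^{-a\alpha}$. Setting $u=0$ shows that $a\alpha$ and $a\alpha'$ are conjugate in $G$, so $\alpha'\in W\alpha$. If $\alpha'=\alpha$, then by \eqref{eq:attract} the map $\phi_U$ exists exactly when $h\in G_\alpha(S)$, and it is unique. The morphism in the proposition is therefore well defined and fully faithful, and $ev_\star$ is as described.

It remains to show that a fixed quasimap $q$ over $S$ is \'etale locally of the form $q_{\alpha,x}$. Replacing $d$ by a multiple, we may suppose that $q$ is fixed by the $a\ell$th power of the action. The charts are equivariant for the actions $t\cdot u=t^{a\ell}u$ on $U$ and $t\cdot v=t^{-\ell}v$ on $V$. Applying Lemma \ref{lem:hensel} to each, we get
\[
\sigma_U(t^{a\ell}u)=t^\nu\sigma_U(u),\qquad\sigma_V(t^{-\ell}v)=t^{\nu'}\sigma_V(v).
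\]
The cocharacter $\nu'$ fixes the stable point $\sigma_V(0)$, so $\nu'=0$. Hence $\sigma_V$ is a constant $x\in Z^s(S)$. After changing the trivialization on $V$ by $\tau(1)$, we may assume $\tau(1)=1$, and then $\sigma_U(1)=x$. Now \eqref{eq:glue} gives
\[
\tau(t^\ell)\,x=\sigma_U(t^{a\ell})=t^\nu x.
\]
By Lemma \ref{lem:rigid}, $\tau(t^\ell)=t^\nu$. So $\nu$ is trivial on $\bmu_\ell$, and $\tau(w)=w^{a\alpha}$ with $a\alpha=\nu/\ell\in\Lambda$. Equation \eqref{eq:glue} becomes $\sigma_U(w^a)=w^{a\alpha}x$, which means that $x\in Z_\alpha(S)$ and that $q$ is given by $(u,v)\mapsto u^\alpha x$. Finally, $q$ is representable, so $a\alpha$ is injective on $\bmu_a$; that is, $a=a(\alpha)$. \qed

\section{Quantum Lefschetz for $I$-functions}

From now on, the superscript $s$ again refers to $G$-stability.

\subsection{Preparation}\label{sec:prep}
Proposition \ref{prop:fixed} for the pair $(X,T)$ says that
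\[
F(X\git T)=\bigsqcup_{\alpha\in\Lambda_\QQ}[(X_\alpha\cap X^s(T))/T].
\]
Regard $q_{\alpha,x}$ as a map to $[X/T]$. It pulls $\sL_\xi$ back to $\OO(a\alpha(\xi))$, which has degree $\alpha(\xi)$, so its class restricts to $\alpha$ on $\chi(T)$. Thus if $\td$ restricts to $\alpha$, then $F^0_\td(X\git T)$ and $F^0_\td(Y\git T)$ are the open and closed parts of $[X^s_\alpha/T]$ and $[Y^s_\alpha/T]$ where the class is $\td$. By \eqref{eq:zero}, the second is the zero locus in the first of the section $s$ of $E_\alpha$, as claimed in Section \ref{sec:setup}. The maps $0^!_\td$ are the components of the refined Gysin map
\[
0^!\colon A^T_*(X^s_\alpha)\to A^T_*(Y^s_\alpha)
\]
of the origin in $E_\alpha$.

Let $q_\alpha\colon\wP\times[X^s_\alpha/T]\to[X/T]$ be the universal map, and put $\HH_\xi=R\pi_*q_\alpha^*\sL_\xi$. We may compute weights using the equivariant structure \eqref{eq:equivariant}, for $T$ and for $G$ alike. Indeed, two equivariant structures on $q_{\alpha,x}$ differ by a family of automorphisms over $\CC^*$ that is trivial at $1$, and such a family is trivial by Proposition \ref{prop:fixed} and Lemma \ref{lem:rigid}.

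The cohomology of $\OO(a\alpha(\xi))$ has a basis of Laurent monomials $u^bv^c$ with $ab+c=a\alpha(\xi)$. Those with $b,c\ge0$ span $H^0$, and those with $b,c<0$ span $H^1$. By \eqref{eq:equivariant}, each monomial contributes a copy of $\sL_\xi$ of weight $k=\alpha(\xi)-b=c/a$. The weights that occur are the $k\in\alpha(\xi)+\ZZ$ with $0\le k\le\alpha(\xi)$ in $H^0$, and with $\alpha(\xi)<k<0$ in $H^1$. Therefore
\begin{equation}\label{eq:line}
e(\HH_\xi^\mov)=C^\circ(\alpha,\xi)^{-1},\qquad
\HH^\fix_\xi=\begin{cases}\sL_\xi&\text{if }\alpha(\xi)\in\ZZ_{\ge0},\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Main lemma}
Using Proposition \ref{prop:fixed}, we view $\psi_\alpha$ as a map $[Y^s_\alpha/T]\to F(Y\git G)$. We write $j_F$ for the open embedding $[X^s_\alpha/T]\to F(X\git T)$.

\begin{lemma}\label{lem:main}
For every $\alpha\in\Lambda_\QQ$, the following holds in $A^T_*(Y^s_\alpha)[z,z^{-1}]$:
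\[
\psi_\alpha^*\Res^{Y\git G}=\Big(\prod_{i=1}^mC^\circ(\alpha,\rho_i)^{-1}\Big)\Big(\prod_{j=1}^rC^\circ(\alpha,\epsilon_j)^{-1}\Big)\,0^!j_F^*\Res^{X\git T}.
\]
\end{lemma}

\begin{proof}
We omit restrictions from the notation. Since $s$ is regular, in the $K$-theory of perfect complexes on $[Y/T]$ we have
\[
\TT_{[Y/G]}=\TT_X-E-\fg=\TT_{[X/T]}-E-\fg/\ft.
\]
Apply $R\pi_*q_\alpha^*$, which commutes with base change. This gives an identity of $K$-classes on $[Y^s_\alpha/T]$, valid in each weight:
\begin{equation}\label{eq:K}
\psi_\alpha^*\TT^\vir_{Y\git G}=\TT^\vir_{X\git T}-\sum_{j=1}^r\HH_{\epsilon_j}-\sum_{i=1}^m\HH_{\rho_i}.
\end{equation}
By \eqref{eq:line}, the moving part of \eqref{eq:K} accounts for all the factors $C^\circ$ in the lemma. As $0^!$ commutes with Chern classes, it remains to prove
\begin{equation}\label{eq:vir}
\psi_\alpha^*[Y^s_\alpha/G_\alpha]^\vir=0^![X^s_\alpha/T]^\vir.
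\end{equation}
We deduce this from the fixed part of \eqref{eq:K}, which by \eqref{eq:line} is
\begin{equation}\label{eq:Kfix}
\psi_\alpha^*\TT^\fix_{Y\git G}+\fg_\alpha=\TT^\fix_{X\git T}+\ft-E_\alpha.
\end{equation}

First we replace $X^s$ by an affine scheme. Choose $T$-weight vectors $f_1,\dots,f_n\in\CC[X]$ whose common zero set is $X\setminus X^s$, and let
\[
N=\{(x,y)\in X\times\AA^n:\textstyle\sum f_i(x)y_i=1\},
\]
where $y_i$ has weight opposite to that of $f_i$. This is a smooth affine $T$-scheme. The projection $p\colon N\to X^s$ identifies it with the complement of a hyperplane subbundle in $X^s\times\PP^{n-1}$. Put $M=p^{-1}(X^s_\alpha)$ and $M'=p^{-1}(Y^s_\alpha)$. By excision and the projective bundle theorem, $p^*\colon A^T_*(Y^s_\alpha)\to A^T_*(M')$ is an isomorphism. Since $p^*$ commutes with $0^!$, it is enough to prove \eqref{eq:vir} after applying $p^*$.

Consider the closed embeddings $[X^s_\alpha/T]\subset[X^s/T]$ and $[Y^s_\alpha/G_\alpha]\subset[X^s/G_\alpha]$. Both ambient stacks are smooth and Deligne--Mumford, and both receive a smooth representable map from $[N/T]$. Lemma \ref{lem:normalform} provides enveloping bundles $K$ for $M\subset N$ and $K'$ for $M'\subset N$ such that
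\begin{align*}
p^*[X^s_\alpha/T]^\vir&=[M]_K, & K&=p^*\big(T_{X^s}-\ft-\TT^\fix_{X\git T}\big),\\
p^*\psi_\alpha^*[Y^s_\alpha/G_\alpha]^\vir&=[M']_{K'}, & K'&=p^*\big(T_{X^s}-\fg_\alpha-\psi_\alpha^*\TT^\fix_{Y\git G}\big),
\end{align*}
the equalities on the right being in $K$-theory. By \eqref{eq:Kfix}, $K'=K+E_\alpha$ on $M'$. By \eqref{eq:zero}, $M'$ is the intersection of $M$ with the zero scheme of the composite $N\to X\xrightarrow{s}E\to E_\alpha$, whose last arrow is the $T$-equivariant projection. Lemma \ref{lem:zerolocus} now gives $[M']_{K'}=0^![M]_K$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:ql}]
Let $F_\delta=\bigsqcup_{\beta\mapsto\delta}F_\beta(Y\git G)$. If $q_{\alpha,x}$ has class $\td$ as a map to $[X/T]$, then its class as a map to $[X/G]$ is the image of $\td$. So $\psi_\alpha^{-1}(F_\delta)$ is the disjoint union of the $F^0_\td(Y\git T)$ for which $\td\mapsto\delta$ and $\td$ restricts to $\alpha$. The stack $F_\delta$ is of finite type, being closed in $F_\delta(X\git G)$. Hence only finitely many $\beta$, $\alpha$ and $\td$ contribute.

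Apply Lemma \ref{lem:push} to the restriction of $\sum_{\beta\mapsto\delta}\Res^{Y\git G}_\beta$ to each summand in Proposition \ref{prop:fixed}, and add the results. Each $\alpha\in\Lambda_\QQ$ occurs once, so Lemma \ref{lem:main} gives
\[
\Delta\cdot\sum_{\beta\mapsto\delta}\varphi^*(ev_\star)_*\Res^{Y\git G}_\beta
=\sum_{\td\mapsto\delta}\frac{\Delta}{D_\td}\prod_{i=1}^mC^\circ(\td,\rho_i)^{-1}\prod_{j=1}^rC^\circ(\td,\epsilon_j)^{-1}\cdot(ev_\star)_*0^!_\td j_F^*\Res^{X\git T}_\td.
\]
By definition, $D_\td\prod_iC^\circ(\td,\rho_i)=\prod_iC(\td,\rho_i)$. The involution $\iota$ identifies the sectors of $g$ and $g^{-1}$ by the identity map of $Y^{s,g}$, so $\iota_*$ commutes with $\varphi^*$, with $\Delta$, and with each $c_1(\sL_\xi)$. Applying $\iota_*$, we obtain \eqref{eq:ql} multiplied by $\Delta$. The left side of \eqref{eq:ql} is $W$-invariant, so by Remark \ref{rmk:denominators} this proves \eqref{eq:ql}.

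For the rigidified formula, apply the isomorphism $\mathbf a\varpi_*=(\varpi^*)^{-1}$. It commutes with $\varphi^*$, with $W$, and with the Chern classes, because $\varpi^*$ does.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abel}]
Take $E=0$ in Theorem \ref{thm:ql}. Then $0^!_\td$ is the identity, and $(ev_\star)_*j_F^*=j^*(ev_\star)_*$ by flat base change. Injectivity of $\varphi^*$ is part of Lemma \ref{lem:unique}, and it passes to the rigidified stacks through $\varpi^*$.
\end{proof}

\appendix
\section{Two results about virtual classes}\label{sec:appendix}

Let $N$ be a smooth $T$-scheme and $M\subset N$ an invariant closed subscheme with ideal $I$. By an \emph{enveloping bundle} for $M\subset N$ we mean an equivariant vector bundle $K$ on $M$ with an equivariant surjection $K^\vee\to I/I^2$. Such a surjection embeds the normal cone $C_{M/N}$ in $K$. Intersecting with the zero section defines
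\[
[M]_K=0_K^![C_{M/N}]\in A^T_*(M).
\]
More generally, for each $N'\to N$ there is a homomorphism $\kappa\colon A_*(N')\to A_*(M\times_NN')$, given on subvarieties $V\subset N'$ by $\kappa[V]=0^!_K[C_{(M\times_NV)/V}]$. We use two standard properties:
\begin{itemize}
\item[(a)] $\kappa[V]=\{c(K)\cap s(M\times_NV,V)\}_{\dim V-\rk K}$, where $s(\cdot,\cdot)$ is the Segre class \cite[Ex~4.1.8]{Fulton};
\item[(b)] $\kappa$ commutes with the refined Gysin map of any regular embedding \cite[Thm~4.3]{Manolache}.
\end{itemize}
Both hold equivariantly, as one sees by applying them to the mixed spaces of \cite{EG}.

\subsection{Obstruction theories over an affine scheme}

\begin{lemma}\label{lem:normalform}
Let $F$ be a closed substack of a smooth Deligne--Mumford stack $\cN$, with a perfect obstruction theory $\EE\to\LL_F$. Let $N$ be an affine $T$-scheme, let $p\colon[N/T]\to\cN$ be smooth and representable, and let $M\subset N$ be the preimage of $F$. Then $M\subset N$ has an enveloping bundle $K$ of class $p^*(T_\cN-\EE^\vee)$ such that $p^*[F]^\vir=[M]_K$.
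\end{lemma}

\begin{proof}
Put $\Omega=p^*\Omega_\cN|_M$. Since $p$ is flat, $p^*\tau_{\ge-1}\LL_F=[I/I^2\xrightarrow{d}\Omega]$, and the intrinsic normal cone of $F$ pulls back to $[C_{M/N}/\Omega^\vee]$. Quasicoherent sheaves on $[M/T]$ are $\chi(T)$-graded $\CC[M]$-modules, and among these the vector bundles are projective. So $p^*\EE$ is represented by a complex of vector bundles $[B^{-1}\to B^0]$, and the obstruction theory by a chain map $\phi$ to $[I/I^2\to\Omega]$.

Since $H^0(\phi)$ is an isomorphism and $\Omega$ is projective, there are maps $l\colon\Omega\to B^0$ and $h\colon\Omega\to I/I^2$ with $\phi^0l+dh=\mathrm{id}$, and $B^{-1}\oplus\Omega\to B^0$ is surjective. Hence $K^\vee:=B^{-1}\times_{B^0}\Omega$ is a vector bundle, and $[K^\vee\to\Omega]\to[B^{-1}\to B^0]$ is a quasi-isomorphism. This shows that $K$ has the stated class.

After applying the homotopy $h$, the composite $[K^\vee\to\Omega]\to[I/I^2\to\Omega]$ is the identity in degree $0$. It is bijective on $H^0$ and surjective on $H^{-1}$, so $K^\vee\to I/I^2$ is surjective. The embedding of cone stacks that defines $[F]^\vir$ thus pulls back to $[C_{M/N}/\Omega^\vee]\subset[K/\Omega^\vee]$. It follows that the flat pullback of $p^*[F]^\vir$ to $K$ is $[C_{M/N}]$, as required.
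\end{proof}

\subsection{Gysin pullback to a zero locus}

\begin{lemma}\label{lem:zerolocus}
Let $f\colon N\to E$ be an equivariant map to a representation of $T$, and put $M'=M\cap f^{-1}(0)$. Let $K$ and $K'$ be any enveloping bundles for $M\subset N$ and $M'\subset N$ such that $K'=K+E$ in the equivariant $K$-theory of $M'$. Then $[M']_{K'}=0^![M]_K$, where $0^!$ is the refined Gysin map of the origin in $E$.
\end{lemma}

\begin{proof}
The embedding $M\times\{0\}\subset N\times E$ has normal cone $C_{M/N}\times E$ and enveloping bundle $K\oplus E$. The associated operator $\kappa$ therefore satisfies $\kappa[N\times E]=[M]_K$. Map $N\times E$ to $E$ by $(x,y)\mapsto f(x)-y$. This map is smooth, it restricts to $f$ on $M\times\{0\}$, and its zero fiber is the graph $\Gamma\simeq N$ of $f$. The graph meets $M\times\{0\}$ in $M'$. By (b) and then (a),
\[
0^![M]_K=0^!\kappa[N\times E]=\kappa\,0^![N\times E]=\kappa[\Gamma]=\{c(K\oplus E)\cap s(M',N)\}_{\dim N-\rk(K\oplus E)}.
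\]
The bundles $K\oplus E$ and $K'$ have the same rank and Chern classes on $M'$. So the last expression is $[M']_{K'}$, again by (a).
\end{proof}

\end{document}
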